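\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Bubbling effects and weak lower semicontinuity for signed integral functionals of natural growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for weak lower semicontinuity of $\int_\Omega f(x,u,\nabla u)\,dx$ on $W^{1,p}$, $1<p\le N$, when the part of $f$ of order $|\nabla u|^p$ depends on $u$ and has no sign. Besides quasiconvexity, one needs an inequality for ``bubbles'' in the whole space and in half-spaces, in which $u$ cannot be frozen. This inequality holds whenever the functional is bounded from below. The same argument describes all joint oscillation and concentration measures of pairs $(u_k,\nabla u_k)$. As an application, we show that the Oseen--Frank energy with weak anchoring is lower semicontinuous exactly for saddle-splay constants in an interval independent of the domain. If $K_3\ge K_2$, this interval is $0\le K_{24}\le 2K_1K_2/(K_1+K_2)$.
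\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^N$ be a bounded domain and let $1<p\le N$. The object of this paper is the functional
\begin{equation}\label{F}
F(u):=\int_\Omega f(x,u(x),\nabla u(x))\,dx,\qquad u\in W^{1,p}(\Omega;\RR^M).
\end{equation}
Its integrand has natural growth: the leading term is of order $|\nabla u|^p$, and it may depend on $u$ and take either sign. We ask when $F$ is sequentially weakly lower semicontinuous.

If $f$ is bounded from below, the answer is Morrey's quasiconvexity \cite{Mo,AF,Ma}. Meyers \cite{Me} admitted signed integrands, under continuity assumptions that make the dependence on $u$ a lower order effect. For signed integrands $f(x,\nabla u)$, the missing condition was identified by Kr\"omer \cite{Kr} for $p>1$ and by Bene\v{s}ov\'a, Kr\"omer and Kru\v{z}\'{\i}k \cite{BKK} in $\mathrm{BV}$. It concerns only the boundary and is closely related to the condition of Ball and Marsden \cite{BM}. The associated measures were characterized in \cite{FMP,KK,BaKK}, and differential constraints were studied in \cite{KKKP}.

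Less is known when the leading term depends on $u$. For $p=1$, the results of \cite{FM,RS} require a nonnegative recession function. The work closest to ours is that of Ka{\l}amajska, Kr\"omer and Kru\v{z}\'{\i}k \cite{KKK}. They introduced measures that record the values of $u_k$ where $\nabla u_k$ concentrates, and treated lower semicontinuity for $p>N$, where $u_k$ converges uniformly. To our knowledge, neither lower semicontinuity nor these measures have been characterized for $p\le N$. In this range a new obstruction appears, even in the interior of $\Omega$.

\begin{ex}\label{ex:H}
Let $N=p=2$, $M=3$, $\gamma>0$ and
\[
f(u,\xi):=\gamma|\xi|^2+\sin(u_3)\,(\xi_{11}\xi_{22}-\xi_{12}\xi_{21}).
\]
Each $f(u,\cdot)$ is polyconvex. Choose $\varphi\in C_c^\infty(\RR^2;\RR^3)$ such that $(\varphi_1,\varphi_2)(y)=y$ on the unit disc, and such that $\varphi_3\not\equiv0$ is supported in this disc with values in $[-1,0]$. For $x_0\in\Omega$, the maps $u_k(x):=\varphi(k(x-x_0))$ tend weakly to zero in $W^{1,2}_0$. For large $k$,
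\[
F(u_k)=\int_{\RR^2}f(\varphi,\nabla\varphi)\,dy=\gamma\int_{\RR^2}|\nabla\varphi|^2\,dy+\int_{\RR^2}\sin\varphi_3\,dy,
\]
which is less than $F(0)=0$ if $\gamma$ is small. This effect is familiar from surfaces of prescribed mean curvature, where it is excluded by isoperimetric conditions \cite{We,St}.
\end{ex}

We prove that profiles of this kind, placed in the interior or at the boundary, are the only obstruction beyond quasiconvexity. The strategy comes from \cite{BKK}, which builds on \cite{Kr}: decompose a sequence into localized pieces, show that the energy is almost additive, and estimate each piece by a local lower bound. In those papers the pieces are localized in $x$. Here they must also be localized in the target space, and without changing the values of the map.

The following problem is a concrete instance.

\begin{ex}\label{ex:OF}
The Oseen--Frank energy density of a director field $n:\Omega\subset\RR^3\to S^2$ is, up to a factor $\frac12$,
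\begin{equation}\label{W}
W=K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+2K_{24}\big(\tr(\nabla n)^2-(\dv n)^2\big).
\end{equation}
The last term is a null Lagrangian, so under Dirichlet conditions minimizers exist for all $K_1,K_2,K_3>0$ \cite{HKL1}. With weak anchoring this term matters. The usual assumption is then Ericksen's condition $0\le K_{24}\le\min\{K_1,K_2\}$ \cite{Er}, which makes $W$ nonnegative. Chromonic liquid crystals appear to violate it, and the consequences have been debated \cite{LS,PV}. We determine what replaces it.
\end{ex}

Section~\ref{sec:main} contains the definitions and the three main theorems. Section~\ref{sec:var} discusses other forms of the new condition, and Section~\ref{sec:dec} establishes the decomposition. The two general theorems are proved in Section~\ref{sec:char}. Liquid crystals are treated in Section~\ref{sec:OF}, with the half-space computations left to the Appendix.

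\section{Main results}\label{sec:main}

Throughout, $N\ge2$, $1<p\le N$, and $\Omega$ is a bounded domain of class $C^1$. We fix $q\in[p,p^*)$, where $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ if $p=N$. The unit sphere of $\RR^{M\times N}$ is denoted by $S$. The set $X$ of admissible maps is either $W^{1,p}(\Omega;\RR^M)$ (the \emph{free case}) or $u_D+W_0^{1,p}(\Omega;\RR^M)$ for some $u_D\in W^{1,p}(\Omega;\RR^M)$ (the \emph{Dirichlet case}). Weak lower semicontinuity always refers to sequences.

Let $\cG$ be the class of continuous functions $g(x,u,\xi)$ on $\overline\Omega\times\RR^M\times\RR^{M\times N}$ that are positively $p$-homogeneous in $\xi$, and for which the functions $g(\cdot,u,\cdot)$, $u\in\RR^M$, are uniformly bounded and equicontinuous on $\overline\Omega\times S$. No uniform continuity in $u$ and no limit as $|u|\to\infty$ is required. We assume that
\begin{equation}\tag{f:0}\label{f0}
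f:\overline\Omega\times\RR^M\times\RR^{M\times N}\to\RR\quad\text{is continuous},
\end{equation}
and that there is $f^\infty\in\cG$ such that for every $\eps>0$ and some $C_\eps$,
\begin{equation}\tag{f:1}\label{f1}
|f(x,u,\xi)-f^\infty(x,u,\xi)|\le\eps|\xi|^p+C_\eps(1+|u|^q).
\end{equation}
In particular, $F$ is finite and strongly continuous on $W^{1,p}$.

\begin{defn}[Quasiconvexity]
A continuous $h:\RR^{M\times N}\to\RR$ is \emph{quasiconvex} if $\int_{(0,1)^N}h(\xi+\nabla\varphi)\,dy\ge h(\xi)$ for all $\xi$ and all $\varphi\in W_0^{1,\infty}((0,1)^N;\RR^M)$.
\end{defn}

\begin{defn}[Bubbles]
Put $H_{x_0}:=\RR^N$ if $x_0\in\Omega$. If $x_0\in\partial\Omega$ has outer normal $\nu_{x_0}$, put $H_{x_0}:=\{y\mid y\cdot\nu_{x_0}<0\}$. A \emph{bubble at $x_0$} is a triple $\bb=(x_0,c,\varphi)$, where $c\in\RR^M$ and $\varphi\in W^{1,p}\cap L^\infty(H_{x_0};\RR^M)$ has bounded support. Its energy with respect to $g\in\cG$ is
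\[
I_g(\bb):=\int_{H_{x_0}}g\big(x_0,c+\varphi(y),\nabla\varphi(y)\big)\,dy .
\]
We say that $g$ satisfies the \emph{bubble inequality at $x_0$} if $I_g(\bb)\ge0$ for every bubble at $x_0$.
\end{defn}

\begin{thm}\label{thm:lsc}
Assume \eqref{f0} and \eqref{f1}. Then $F$ is weakly lower semicontinuous on $X$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $f(x,u,\cdot)$ is quasiconvex for all $(x,u)\in\Omega\times\RR^M$;
\item[(ii)] $f^\infty$ satisfies the bubble inequality at every $x_0\in\Omega$ and, in the free case, at every $x_0\in\partial\Omega$.
\end{enumerate}
Moreover, whether or not (i) holds, (ii) is equivalent to:
\begin{enumerate}
\item[(iii)] for every $\eps>0$ there is $C$ such that
\[
F(u)\ge-\eps\int_\Omega|\nabla u|^p\,dx-C\Big(1+\int_\Omega|u|^q\,dx\Big)\quad\text{for all }u\in X.
\]
\end{enumerate}
\end{thm}

\begin{proof}[Idea of the proof]
Points have zero $p$-capacity, so any bubble can be inserted into any map. This gives necessity. For sufficiency, a sequence $u_k$ agrees, outside sets $E_k$ of vanishing measure, with a sequence $z_k$ that does not concentrate. Quasiconvexity controls $F(z_k)$. On $E_k$ we cut $u_k$ into countably many bubbles, sorted by the size of $u_k-z_k$ and by the values of $x$ and $z_k$. They coincide with $u_k$ outside a set that carries little energy.
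\end{proof}

Since a lower bound for $F$ implies (iii), the direct method needs no pointwise lower bound on $f$.

\begin{cor}
Assume \eqref{f0}, \eqref{f1} and (i). If $F$ is bounded from below on $X$, then it is weakly lower semicontinuous on $X$. If it also has a bounded minimizing sequence, then it attains its minimum.
\end{cor}

Next we describe all possible limits of $F(u_k)$ in the free case. Fix a metrizable compactification $K$ of $\RR^M$, and compactify $\RR^{M\times N}$ by adding $S$ at infinity. Let $Y$ be the product of $\overline\Omega$ with these two compact spaces, and let $Y_\infty:=\overline\Omega\times K\times S\subset Y$. We identify functions in $C(Y_\infty)$ with their $p$-homogeneous extensions, which belong to $\cG$. A \emph{test integrand} is a function $f=(1+|\xi|^p)h$ with $h\in C(Y)$. It satisfies \eqref{f0} and \eqref{f1} with $f^\infty=h|_{Y_\infty}$.

Let $u\in W^{1,p}(\Omega;\RR^M)$, let $\nu=(\nu_x)$ be a Young measure with $\int_\Omega\int|\xi|^p\,d\nu_x\,dx<\infty$, and let $\Lambda$ be a finite nonnegative measure on $Y_\infty$. A sequence $u_k$ \emph{generates} $(u,\nu,\Lambda)$ if $u_k\rightharpoonup u$ in $W^{1,p}$ and, for every test integrand,
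\begin{equation}\label{gen}
F(u_k)\longrightarrow\int_\Omega\int f(x,u(x),\xi)\,d\nu_x(\xi)\,dx+\langle\Lambda,f^\infty\rangle .
\end{equation}
This is a version of the anisotropic parametrized measures of \cite{KKK}. Each bubble defines a measure $\lambda_\bb$ on $Y_\infty$ by $\langle\lambda_\bb,g\rangle:=I_g(\bb)$. Let $\mathcal B$ be the weak$^*$ closure of the set of finite sums of such measures.

\begin{thm}\label{thm:meas}
The triple $(u,\nu,\Lambda)$ is generated by a sequence in $W^{1,p}(\Omega;\RR^M)$ if and only if
\begin{enumerate}
\item[(i)] $\nu$ is a $W^{1,p}$-gradient Young measure with barycenter $\nabla u$, and
\item[(ii)] $\Lambda\in\mathcal B$.
\end{enumerate}
If $p<N$, then (ii) holds if and only if $\langle\Lambda,g\rangle\ge0$ for every $g\in C(Y_\infty)$ that satisfies the bubble inequality at all points of $\overline\Omega$.
\end{thm}

The measures in (i) are those described by Kinderlehrer and Pedregal \cite{KP}.

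\begin{rem}
For $p=N$ the last assertion fails in general, because $\mathcal B$ need not be a cone. In the setting of Example~\ref{ex:H}, suppose that $\sin u_3$ extends continuously to $K$. Let $g:=\zeta(x)\sin(u_3)(\xi_{11}\xi_{22}-\xi_{12}\xi_{21})$ with $0\ne\zeta\in C_c(\Omega)$. Wente's inequality \cite{We} gives $|I_g(\bb)|\le C\|\nabla\varphi\|_{L^2}^3$. Hence $|\langle\Lambda,g\rangle|\le C\Lambda(Y_\infty)^{3/2}$ for all $\Lambda\in\mathcal B$. If $I_g(\bb)\ne0$, then $t\lambda_\bb\notin\mathcal B$ for small $t>0$.
\end{rem}

Finally, let $N=3$, let $\psi\in C(\partial\Omega\times S^2)$, and consider
\[
\mathcal E(n):=\int_\Omega W(n,\nabla n)\,dx+\int_{\partial\Omega}\psi(x,n)\,d\mathcal H^2,\qquad n\in W^{1,2}(\Omega;S^2),
\]
with $W$ from \eqref{W}.

\begin{thm}\label{thm:OF}
Let $K_1,K_2,K_3>0$. There is $\kappa^*=\kappa^*(K_1,K_2,K_3)$, independent of $\Omega$ and $\psi$, with the following properties.
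\begin{enumerate}
\item[(a)] If $0\le K_{24}\le\kappa^*$, then $\mathcal E$ is weakly lower semicontinuous. If $0<K_{24}<\kappa^*$, it is also coercive and attains its minimum.
\item[(b)] If $K_{24}\notin[0,\kappa^*]$, then $\mathcal E$ is neither weakly lower semicontinuous nor bounded from below.
\item[(c)] With $\kappa_0:=2K_1K_2/(K_1+K_2)$ and $\theta:=\min\{1,K_3/K_2\}$,
\[
\theta\kappa_0+(1-\theta)\min\{K_1,K_2\}\le\kappa^*\le\kappa_0 .
\]
In particular, $\kappa^*=\kappa_0$ if $K_3\ge K_2$.
\item[(d)] If $K_2<K_1$ and $K_3$ is sufficiently small, then $\kappa^*<\kappa_0$.
\end{enumerate}
\end{thm}

\begin{rem}
By (c), Ericksen's upper bound is not sharp unless $K_1=K_2$. On the other hand, no finite anchoring energy can stabilize a material with $K_{24}\ge2K_2$. Linear surface instabilities caused by the saddle-splay term are known in physics \cite{BP,Ki}, and we claim no novelty for $\kappa_0$ as the threshold of the linearized problem. We do not have a closed formula for $\kappa^*$ when $K_3<K_2$ and $K_1\neq K_2$.
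\end{rem}

\section{Variants of the bubble inequality}\label{sec:var}

We first relate the new condition to the classical ones.

\begin{prop}\label{prop:var}
Let $g\in\cG$ and $x_0\in\overline\Omega$.
\begin{enumerate}
\item[(a)] It suffices to test the bubble inequality with restrictions of maps in $C_c^\infty(\RR^N;\RR^M)$.
\item[(b)] The whole-space inequality $\int_{\RR^N}g(x_0,c+\varphi,\nabla\varphi)\,dy\ge0$ holds on a closed set of points $x_0$. At a boundary point it follows from the half-space inequality.
\item[(c)] The bubble inequality implies $\int_{H_{x_0}}g(x_0,c,\nabla\varphi)\,dy\ge0$ for all $c$ and $\varphi$. The converse holds if $g$ does not depend on $u$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), note that $|g|\le C|\xi|^p$, so $I_g$ is continuous under strong convergence of $\varphi$ in $W^{1,p}$. For (b), use continuity in $x_0$, and translate the support of $\varphi$ into the half-space. For (c), replace $\varphi$ by $s\varphi$, divide by $s^p$ and let $s\to0^+$. The converse is trivial.
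\end{proof}

The frozen inequality in (c) is the condition that appears for integrands $f(x,\nabla u)$. Example~\ref{ex:H} shows that it is strictly weaker in general.

To pass between $H_{x_0}$ and $\Omega$, we flatten the boundary. For $x_0\in\partial\Omega$, choose orthonormal coordinates in which $x_0=0$, $\nu_{x_0}=e_N$ and $\Omega=\{x_N<\gamma(x')\}$ near $0$, and put $\Psi_{x_0}(x):=(x',x_N-\gamma(x'))$. By compactness, this is possible on balls of a fixed radius $\delta_0$. For $x_0\in\Omega$ put $\Psi_{x_0}(x):=x-x_0$. We call $\delta$ \emph{admissible at $x_0$} if either $B_\delta(x_0)\subset\Omega$, or $x_0\in\partial\Omega$ and $\delta\le\delta_0$.

\begin{lem}\label{lem:flat}
For each $g\in\cG$ there is a function $\omega$ with $\omega(\delta)\to0$ as $\delta\to0$ and with the following property. Let $\delta$ be admissible at $x_0$, and let $\Phi\in W^{1,p}\cap L^\infty(\Omega;\RR^M)$ vanish outside a compact subset of $B_\delta(x_0)$. Let $\varphi:=\Phi\circ\Psi_{x_0}^{-1}$, extended by zero to $H_{x_0}$. Then for every $c\in\RR^M$,
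\[
\Big|\int_\Omega g(x,c+\Phi,\nabla\Phi)\,dx-I_g(x_0,c,\varphi)\Big|\le\omega(\delta)\int_\Omega|\nabla\Phi|^p\,dx .
\]
\end{lem}

\begin{proof}
We have $\det\nabla\Psi_{x_0}=1$, and $\sup_{B_\delta(x_0)}|\nabla\Psi_{x_0}-\mathrm{Id}|\to0$ as $\delta\to0$, uniformly in $x_0$. Homogeneity and equicontinuity give
\[
\big|g(x,u,\xi)-g\big(x_0,u,\xi\,\nabla\Psi_{x_0}(x)^{-1}\big)\big|\le\omega(\delta)|\xi|^p
\]
for all $x\in\Omega\cap B_\delta(x_0)$ and all $u,\xi$. Now change variables.
\end{proof}

\section{Local decomposition in the target space}\label{sec:dec}

The next lemma takes the place of the local decomposition lemma of \cite{BKK}. It splits a map $u$, on the set where it differs from a background $z$, into pieces with constant backgrounds. The map $z$ may be discontinuous and unbounded. Cutting at a level that carries little energy is a known device, used for instance in \cite{FM}. We cut at infinitely many levels at once, and between two levels we cut the background on the corresponding scale.

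\begin{lem}[local decomposition]\label{lem:dec}
Let $m\ge2$ be an integer and $\delta>0$. Let $u,z\in W^{1,p}(\Omega;\RR^M)$ and $E:=\{u\ne z\}$. There exist a measurable set $R\subset E$ and a countable family of pairwise disjoint measurable sets $E_i\subset E$, points $c_i\in\RR^M$, open cubes $Q_i\subset\RR^N$ of diameter $\delta$, and maps $\Phi_i\in W^{1,p}\cap L^\infty(\Omega;\RR^M)$ such that:
\begin{enumerate}
\item[(i)] $\Phi_i$ vanishes outside $E_i$ and outside a compact subset of $Q_i$;
\item[(ii)] the sets $E_i$ cover $E\setminus R$, and $u=c_i+\Phi_i$ on $E_i\setminus R$;
\item[(iii)] $\displaystyle\int_R|\nabla u|^p\,dx\le\frac{M+N+1}{m}\int_E|\nabla u|^p\,dx$;
\item[(iv)] $|\nabla\Phi_i|\le C_0|\nabla u|+C_1(|\nabla z|+|u-z|)$ a.e.
\end{enumerate}
Here $C_0$ is an absolute constant, and $C_1$ depends only on $m,\delta,M,N$.
\end{lem}

\begin{proof}
Write $v:=u-z$ and $\mu:=|\nabla u|^p\,dx$.

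\emph{Cutting the amplitude.} The sets $\{2^l\le|v|<2^{l+1}\}$, $l\in\mathbb Z$, partition $E$. Group them by the residue of $l$ modulo $m$. For some residue $s$, the numbers $t_j:=2^{s+mj}$, $j\in\mathbb Z$, satisfy
\[
\mu(R_0)\le\frac1m\mu(E),\qquad R_0:=\bigcup_j\{t_j\le|v|<2t_j\}.
\]
The rest of $E$ is the disjoint union of the sets $G_j:=\{2t_j\le|v|<t_{j+1}\}$. Choose smooth functions $\psi_j:[0,\infty)\to[0,1]$ that equal $1$ on $[2t_j,t_{j+1}]$ and vanish outside $(\frac32t_j,\frac32t_{j+1})$. We may require $t|\psi_j'(t)|\le C$ with an absolute constant. The sets $\{\psi_j>0\}$ are pairwise disjoint.

\emph{Cutting the position and the background.} Let $\vartheta:\RR\to[0,1]$ be smooth and $1$-periodic, zero near $\mathbb Z$, equal to $1$ at distance at least $1/(2m)$ from $\mathbb Z$, and such that $|\vartheta'|\le Cm$. For $\tau\in[0,1]^{N+M}$ and $(x,y)\in\RR^N\times\RR^M$ put
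\[
\eta_{j,\tau}(x,y):=\prod_{a=1}^N\vartheta\Big(\frac{\sqrt N\,x_a}{\delta}+\tau_a\Big)\prod_{b=1}^M\vartheta\Big(\frac{\sqrt M\,y_b}{t_j}+\tau_{N+b}\Big).
\]
For fixed $(x,y)$, the set of $\tau$ with $\eta_{j,\tau}(x,y)<1$ has measure at most $(M+N)/m$. By Fubini's theorem there is $\tau=\tau(j)$ such that
\[
R_j':=\{x\in G_j\mid\eta_{j,\tau}(x,z(x))<1\}\quad\text{satisfies}\quad\mu(R_j')\le\frac{M+N}{m}\mu(G_j).
\]
The set $R:=R_0\cup\bigcup_jR_j'$ satisfies (iii).

\emph{The pieces.} The function $\eta_{j,\tau(j)}$ is a sum of smooth functions, each compactly supported in one open cell $Q\times Q'$ of a grid. Here $Q\subset\RR^N$ has diameter $\delta$ and $Q'\subset\RR^M$ has diameter $t_j$. Let $i$ enumerate all pairs consisting of an index $j$ and a cell of its grid. Denote the corresponding summand by $\eta_i$, the cube $Q$ by $Q_i$, and the center of $Q'$ by $c_i$. Define
\[
\chi_i(x):=\psi_j(|v(x)|)\,\eta_i(x,z(x)),\qquad E_i:=\{\chi_i>0\},\qquad\Phi_i:=\chi_i\,(u-c_i).
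\]
Each $\Phi_i$ is a smooth compactly supported function of $(x,u(x),z(x))$, so it belongs to $W^{1,p}\cap L^\infty$. The sets $E_i$ are disjoint, and at each point of $E\setminus R$ one of the $\chi_i$ equals $1$. This proves (i) and (ii).

On $E_i$ we have $t_j\le|v|\le2^{m+1}t_j$ and $|z-c_i|\le t_j$. Hence $|u-c_i|\le2|v|$, and
\[
|\nabla\Phi_i|\le|\nabla u|+2|v|\Big(C\frac{|\nabla v|}{|v|}+C(M,N)\,m\Big(\frac1\delta+\frac{|\nabla z|}{t_j}\Big)\Big).
\]
Since $|\nabla v|\le|\nabla u|+|\nabla z|$ and $|v|/t_j\le2^{m+1}$, this gives (iv).
\end{proof}

The energy is almost additive along this decomposition. No continuity in $u$ enters the estimate.

\begin{prop}\label{prop:add}
Let $\cG_0\subset\cG$ be finite and $\eps>0$. There is $C$ with the following property. For all $u,z\in W^{1,p}(\Omega;\RR^M)$, with $E:=\{u\neq z\}$, there are countably many bubbles $\bb_i$ such that for every $g\in\cG_0$,
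\begin{equation}\label{add}
\Big|\int_Eg(x,u,\nabla u)\,dx-\sum_iI_g(\bb_i)\Big|\le\eps\int_E|\nabla u|^p\,dx+C\int_E\big(|\nabla z|^p+|u-z|^p\big)\,dx .
\end{equation}
The series converges absolutely. In particular, if $g\in\cG$ satisfies the bubble inequality at all points of $\overline\Omega$, then
\begin{equation}\label{garding}
\int_Eg(x,u,\nabla u)\,dx\ge-\eps\int_E|\nabla u|^p\,dx-C\int_E\big(|\nabla z|^p+|u-z|^p\big)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:dec} with $2\delta\le\delta_0$. Abbreviate
\[
A:=\int_E|\nabla u|^p\,dx,\qquad B:=\int_E(|\nabla z|^p+|u-z|^p)\,dx.
\]
Below, $C'$ is independent of $m$ and $\delta$, while $C''$ may depend on both. By (i), (iii), (iv) and the disjointness of the $E_i$,
\[
\sum_i\int_\Omega|\nabla\Phi_i|^p\,dx\le C'A+C''B,\qquad\sum_i\int_R|\nabla\Phi_i|^p\,dx\le\frac{C'}mA+C''B.
\]
By (ii), $g(x,u,\nabla u)=\sum_ig(x,c_i+\Phi_i,\nabla\Phi_i)$ a.e.\ on $E\setminus R$. The right-hand side vanishes a.e.\ outside $E$. Since $|g|\le C'|\xi|^p$, it follows that
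\[
\Big|\int_Eg(x,u,\nabla u)\,dx-\sum_i\int_\Omega g(x,c_i+\Phi_i,\nabla\Phi_i)\,dx\Big|\le\frac{C'}mA+C''B .
\]

Discard the indices with $\Phi_i=0$. If the ball of radius $\delta$ about the center of $Q_i$ lies in $\Omega$, let $x_i$ be this center. Otherwise that ball contains a point $x_i\in\partial\Omega$, and $Q_i\subset B_{2\delta}(x_i)$. In both cases put $\bb_i:=(x_i,c_i,\Phi_i\circ\Psi_{x_i}^{-1})$. By Lemma~\ref{lem:flat}, replacing the integrals in the last sum by $I_g(\bb_i)$ costs at most $(\omega(\delta)+\omega(2\delta))(C'A+C''B)$. Choosing $\delta$ small and $m$ large proves \eqref{add}.
\end{proof}

\section{Characterization of weak lower semicontinuity}\label{sec:char}

We use two known results. The first is the decomposition lemma of Kristensen \cite{Kri} and of Fonseca, M\"uller and Pedregal \cite[Lemma 1.2]{FMP}.

\begin{thm}\label{thm:FMP}
Let $u_k\rightharpoonup u$ in $W^{1,p}(\Omega;\RR^M)$. After passing to a subsequence, there are maps $z_k\rightharpoonup u$ in $W^{1,p}$ such that $|\nabla z_k|^p$ is equi-integrable and the sets $E_k:=\{u_k\ne z_k\}$ satisfy $|E_k|\to0$.
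\end{thm}

The second is the classical lower semicontinuity theorem \cite{AF,Ma}; see \cite[Theorem 8.11]{Da}.

\begin{thm}\label{thm:AF}
If $f$ is continuous, quasiconvex in $\xi$, and $-L\le f\le C(1+|u|^q+|\xi|^p)$, then $F$ is weakly lower semicontinuous on $W^{1,p}(\Omega;\RR^M)$.
\end{thm}

In the situation of Theorem~\ref{thm:FMP}, both $u_k$ and $z_k$ converge strongly in $L^q$, and $\nabla u_k=\nabla z_k$ a.e.\ outside $E_k$. Therefore
\begin{equation}\label{small}
\int_{E_k}\big(1+|u_k|^q+|z_k|^q+|\nabla z_k|^p\big)\,dx\to0 .
\end{equation}
Together with \eqref{f1}, this gives
\begin{equation}\label{split}
F(u_k)-F(z_k)-\int_{E_k}f^\infty(x,u_k,\nabla u_k)\,dx\to0 .
\end{equation}

Next we show that a bubble can be added to any map. This is where $p\le N$ is needed.

\begin{prop}\label{prop:insert}
Let $z\in X$ and let $\bb=(x_0,c,\varphi)$ be a bubble, with $x_0\in\Omega$ in the Dirichlet case. There are maps $u_k\in X$ with $u_k\rightharpoonup z$ such that
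\[
F(u_k)\to F(z)+I_{f^\infty}(\bb)
\]
for every $f$ satisfying \eqref{f0} and \eqref{f1}. If $z\equiv c$, the $u_k$ can be chosen to take only values of $c+\varphi$.
\end{prop}

\begin{proof}
Since $p\le N$, there are cut-off functions $\eta$ that equal $1$ near $x_0$ and have arbitrarily small support and arbitrarily small $\|\nabla\eta\|_{L^p}$. Approximate $z$ by maps $\tilde z\in X$ that are smooth near $x_0$, and pass to $\tilde z+\eta(c-\tilde z)$. This yields $z_k\in X$ with $z_k\to z$ strongly and $z_k=c$ on $\Omega\cap B_{\delta_k}(x_0)$, where $\delta_k\to0$ is admissible at $x_0$. If $z\equiv c$, we take $z_k=z$.

For $0<r<1$ let $l(r):=\lceil r^{p-N}\rceil$. Put
\[
\varphi_r(y):=\sum_{a=1}^{l(r)}\varphi\Big(\frac{y-y_a}{r}\Big).
\]
The points $y_a$ lie on a lattice in a hyperplane through $0$, which is $\partial H_{x_0}$ if $x_0\in\partial\Omega$. The lattice spacing is a fixed multiple of $r$, large enough to make the supports disjoint. Since $l(r)r^{N-1}\le2r^{p-1}\to0$, the points can be chosen so that the support of $\varphi_r$ shrinks to $0$ as $r\to0$. For every $g\in\cG$,
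\[
I_g(x_0,c,\varphi_r)=l(r)\,r^{N-p}\,I_g(\bb),\qquad l(r)\,r^{N-p}\to1 .
\]

Choose $r_k\to0$ so that $\Phi_k:=\varphi_{r_k}\circ\Psi_{x_0}$ vanishes outside a compact subset of $B_{\delta_k}(x_0)$. The maps $\Phi_k$ are bounded in $W^{1,p}\cap L^\infty$, and $u_k:=z_k+\Phi_k\rightharpoonup z$. By \eqref{f1} and Lemma~\ref{lem:flat},
\[
F(u_k)-F(z_k)=\int_\Omega f^\infty(x,c+\Phi_k,\nabla\Phi_k)\,dx+o(1)\to I_{f^\infty}(\bb).
\]
Finally, $F(z_k)\to F(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsc}]
\emph{Step 1 (Necessity).} Suppose that $F$ is weakly lower semicontinuous on $X$. Condition (i) follows by Morrey's argument \cite{Mo,Da}, applied in small cubes on which an element of $X$ is affine. Condition (ii) follows from Proposition~\ref{prop:insert}.

\emph{Step 2 (Sufficiency).} Assume (i) and (ii), and let $u_k\rightharpoonup u$ in $X$. Pass to a subsequence along which $F(u_k)$ tends to its lower limit.

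In the free case, take $z_k$ and $E_k$ from Theorem~\ref{thm:FMP}. Apply \eqref{garding} to $g=f^\infty$, $u_k$ and $z_k$. Using \eqref{small} and letting $\eps\to0$, we obtain
\begin{equation}\label{conc}
\liminf_{k\to\infty}\int_{E_k\cap\Omega}f^\infty(x,u_k,\nabla u_k)\,dx\ge0 .
\end{equation}

In the Dirichlet case, choose a ball $B\supset\overline\Omega$ and extend all elements of $X$ to $B$ by one fixed extension of $u_D$. Let $\pi$ be a continuous retraction onto $\overline\Omega$ of a neighborhood $U\Subset B$ of $\overline\Omega$. Let $\zeta\in C_c(U;[0,1])$ equal $1$ on $\overline\Omega$, and put
\begin{equation}\label{ext}
g(x,u,\xi):=\zeta(x)f^\infty(\pi(x),u,\xi).
\end{equation}
By Proposition~\ref{prop:var}(b), $g$ satisfies the bubble inequality on all of $\overline B$. Apply Theorem~\ref{thm:FMP} and \eqref{garding} on $B$. The integral of $g(x,u_k,\nabla u_k)$ over $E_k\setminus\Omega$ tends to zero, because $u_k$ does not depend on $k$ there. So \eqref{conc} holds again, and \eqref{split} holds for the restrictions to $\Omega$.

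For $L>0$, the integrand $f_L:=\max\{f,-L\}$ is quasiconvex in $\xi$. Since $f(x,z_k,\nabla z_k)$ is equi-integrable, $\int_\Omega(f_L-f)(x,z_k,\nabla z_k)\,dx\to0$ as $L\to\infty$, uniformly in $k$. Theorem~\ref{thm:AF} for $f_L$ therefore gives $\liminf F(z_k)\ge F(u)$. With \eqref{split} and \eqref{conc}, this proves $\liminf F(u_k)\ge F(u)$.

\emph{Step 3 (Lower bounds).} Assume (ii). Apply \eqref{garding} with $z=0$, on $\Omega$ in the free case and to \eqref{ext} on $B$ in the Dirichlet case. This gives
\[
\int_\Omega f^\infty(x,u,\nabla u)\,dx\ge-\eps\int_\Omega|\nabla u|^p\,dx-C\Big(1+\int_\Omega|u|^p\,dx\Big)\quad\text{for }u\in X,
\]
and (iii) follows from \eqref{f1}.

For the converse we use the almost-minimizer argument of \cite{Kr,BKK}. By (iii), the functional $G(u):=F(u)+\int_\Omega(\eps|\nabla u|^p+C|u|^q)\,dx$ is bounded from below on $X$. Its integrand satisfies \eqref{f0} and \eqref{f1}, with leading part $g:=f^\infty+\eps|\xi|^p$. Proposition~\ref{prop:insert} shows that $\inf_XG\le G(z)+I_g(\bb)$ for every $z\in X$ and every bubble allowed there. Taking the infimum over $z$ gives $I_g(\bb)\ge0$. Now let $\eps\to0$.
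\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
\emph{Step 1 (Necessity).} Suppose that $u_k$ generates $(u,\nu,\Lambda)$. Test integrands with compact support in $\xi$ show that $\nu$ is the Young measure of $\nabla u_k$, which proves (i). Take $z_k$ and $E_k$ from Theorem~\ref{thm:FMP}. The gradients $\nabla z_k$ also generate $\nu$, so by equi-integrability $F(z_k)$ converges to the first term on the right of \eqref{gen}. By \eqref{split},
\[
\int_{E_k}g(x,u_k,\nabla u_k)\,dx\to\langle\Lambda,g\rangle\quad\text{for all }g\in C(Y_\infty).
\]
Given finitely many such $g$ and $\eps>0$, apply \eqref{add} to $u_k$ and $z_k$ for a large $k$, use \eqref{small}, and truncate the series. We obtain a finite sum of measures $\lambda_{\bb_i}$ whose values on these $g$ differ from those of $\Lambda$ by at most $\eps(1+\sup_k\|\nabla u_k\|_{L^p}^p)$. Hence $\Lambda\in\mathcal B$.

\emph{Step 2 (Sufficiency).} For $z\in W^{1,p}$ define a measure $\mu_z$ on $Y$ by
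\[
\langle\mu_z,h\rangle:=\int_\Omega(1+|\nabla z|^p)\,h(x,z,\nabla z)\,dx .
\]
Let $\mathcal C$ be the closure of the set of pairs $(z,\mu_z)$ in the product of $L^p$ with the space of finite nonnegative measures on $Y$, the latter with its weak$^*$ topology. This product is metrizable.

By Proposition~\ref{prop:insert}, $(z,\mu_z+\lambda_\bb)\in\mathcal C$ for every $z$ and every $\bb$. Passing to limits, $\mathcal C$ is invariant under adding $\lambda_\bb$ to the second component. By iteration and closedness, it is invariant under adding any element of $\mathcal B$.

By (i) and Theorem~\ref{thm:FMP}, some sequence generates $(u,\nu,0)$. So $(u,\mu)\in\mathcal C$, where $\mu$ is the measure on $Y$ defined by the first term on the right of \eqref{gen}. Hence $(u,\mu+\Lambda)\in\mathcal C$. A sequence $(u_k,\mu_{u_k})$ converging to this pair is bounded in $W^{1,p}$, because the total masses converge. It generates $(u,\nu,\Lambda)$.

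\emph{Step 3 (Duality).} Replacing $\varphi$ by $\varphi(\cdot/r)$ multiplies $\lambda_\bb$ by $r^{N-p}$. If $p<N$, then $\mathcal B$ is therefore a weak$^*$ closed convex cone, and the last assertion follows from the Hahn--Banach theorem.
\end{proof}

\section{The Oseen--Frank energy}\label{sec:OF}

Let $H\subset\RR^3$ be a half-space, and let $\mathcal N$ be the set of maps $n:H\to S^2$ of the form $c+\varphi$, where $c\in S^2$ and $\varphi\in W^{1,2}(H;\RR^3)$ has bounded support. For fixed $K_1,K_2,K_3>0$, put
\[
\mathcal K:=\Big\{K_{24}\in\RR\;\Big|\;\int_HW(n,\nabla n)\,dy\ge0\text{ for all }n\in\mathcal N\Big\}.
\]
This set does not depend on $H$, by frame indifference. It is closed and convex, because $W$ is affine in $K_{24}$.

We recall Ericksen's decomposition \cite{Er}. Write $s:=\dv n$, $t:=n\cdot\curl n$ and $\beta:=|n\times\curl n|$. In a frame in which $n=e_3$ at the point considered, put $\Delta^2:=(\partial_1n_1-\partial_2n_2)^2+(\partial_1n_2+\partial_2n_1)^2$. Then
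\begin{equation}\label{Er}
\begin{aligned}
W&=(K_1-K_{24})s^2+(K_2-K_{24})t^2+K_3\beta^2+K_{24}\Delta^2,\\
|\nabla n|^2&=\tfrac12(s^2+t^2+\Delta^2)+\beta^2 .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:half}
We have $\mathcal K=[0,\kappa^*]$, where $\kappa^*$ satisfies (c) and (d) of Theorem~\ref{thm:OF}.
\end{prop}

The proof is given in the Appendix. To apply Theorem~\ref{thm:lsc}, we remove the constraint $|n|=1$.

\begin{lem}\label{lem:ext}
There is $f=f^\infty\in\cG$, with $p=2$, that is independent of $x$, quasiconvex in $\xi$, and satisfies $f(n,\nabla n)=W(n,\nabla n)$ for $S^2$-valued maps. If $K_{24}\in\mathcal K$, it can be chosen to satisfy the bubble inequality at every point.
\end{lem}

\begin{proof}
Regard \eqref{W} as a function $W(n,\xi)$ of $n\in S^2$ and $\xi\in\RR^{3\times3}$. It is the sum of a convex function of $\xi$ and a null Lagrangian. Let $\sigma:[0,\infty)\to[0,1]$ be continuous, with $\sigma=0$ on $[0,\frac12]$ and $\sigma=1$ on $[1,\infty)$. With $\hat u:=u/|u|$ and $P_u:=\mathrm{Id}-\hat u\otimes\hat u$, define
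\[
f(u,\xi):=\sigma(|u|)\,W\Big(\hat u,\frac{P_u\xi}{|u|}\Big)+L\big(1-\sigma(|u|)\big)|\xi|^2,\qquad L>0.
\]
Multiplying $\xi$ on the left by a fixed matrix preserves quasiconvexity. So $f$ has the properties in the first sentence of the lemma.

Let $K_{24}\in\mathcal K$. By Proposition~\ref{prop:var}(a) and (b), it suffices to test with $w=c+\varphi$ on $H$, where $\varphi$ is smooth. We use the projection argument of Hardt, Kinderlehrer and Lin \cite{HKL2}. Put $w_1:=w/\max\{|w|,\frac12\}$. For $|a|<\frac12$ let $R_a(y):=(y-a)/|y-a|$ and $\Pi_a:=(R_a|_{S^2})^{-1}\circ R_a$. Then $\Pi_a$ is the identity on $S^2$, and $|\nabla\Pi_a(y)|\le C/|y-a|$. For a.e.\ $a$, the map $n:=\Pi_a\circ w_1$ belongs to $\mathcal N$. Since $\int_{|a|<1/2}|y-a|^{-2}\,da$ is bounded in $y$, averaging gives such an $a$ with
\[
\int_{\{|w|<1/2\}}|\nabla n|^2\,dy\le C\int_{\{|w|<1/2\}}|\nabla w|^2\,dy .
\]
On $\{|w|\ge\frac12\}$ we have $n=w/|w|$, so $f(w,\nabla w)\ge W(n,\nabla n)$ there if $L$ is large. On $\{|w|<\frac12\}$ we have $f=L|\nabla w|^2$, and the same inequality holds after integration if $L$ is large. The choice of $L$ does not depend on $w$. Thus $\int_Hf(w,\nabla w)\,dy\ge\int_HW(n,\nabla n)\,dy\ge0$.
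\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OF}]
Parts (c) and (d) are contained in Proposition~\ref{prop:half}. The surface term of $\mathcal E$ is bounded, and it is weakly continuous because the trace operator is compact. So we may ignore it.

(a) For $K_{24}\in[0,\kappa^*]$, lower semicontinuity follows from Lemma~\ref{lem:ext} and Theorem~\ref{thm:lsc}. Let $0<K_{24}<\kappa^*$, and choose $0<\kappa<\min\{K_{24},K_1,K_2\}$. Indicating the saddle-splay constant by an index, we have $W_{K_{24}}=\alpha W_\kappa+(1-\alpha)W_{\kappa^*}$ for some $\alpha\in(0,1)$. By \eqref{Er}, $W_\kappa\ge c_0|\nabla n|^2$ with $c_0>0$. By Lemma~\ref{lem:ext} and Theorem~\ref{thm:lsc}(iii),
\[
\int_\Omega W_{\kappa^*}(n,\nabla n)\,dx\ge-\eps\int_\Omega|\nabla n|^2\,dx-C_\eps .
\]
Taking $\eps$ small shows that $\mathcal E$ is coercive. The direct method gives a minimizer.

(b) If $K_{24}\notin\mathcal K$, there is an $S^2$-valued bubble $\bb=(x_0,c,\varphi)$ at a boundary point with $I_f(\bb)<0$. Proposition~\ref{prop:insert} with $z\equiv c$ gives $S^2$-valued maps $n_k\rightharpoonup c$ with $\mathcal E(n_k)\to\mathcal E(c)+I_f(\bb)$. Replacing $\varphi$ by $\varphi(\cdot/r)$ multiplies $I_f(\bb)$ by $r$, so this limit can be made arbitrarily negative.
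\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:half}}

We take $H=\{x_3>0\}$ and write $y=x_3$.

\emph{The lower bound.} We claim that for $0\le K_{24}\le\kappa_0$ and $\varphi\in W^{1,2}(H;\RR^3)$,
\begin{equation}\label{lin}
\int_H\Big(K_1(\dv\varphi)^2+K_2|\curl\varphi|^2+2K_{24}\big(\tr(\nabla\varphi)^2-(\dv\varphi)^2\big)\Big)\,dx\ge0 .
\end{equation}
By density we may assume that $\varphi$ is smooth with bounded support. Integration by parts gives
\[
\int_H\big(\tr(\nabla\varphi)^2-(\dv\varphi)^2\big)\,dx=2\int_{\partial H}\varphi_3(\partial_1\varphi_1+\partial_2\varphi_2)\,dx_1\,dx_2 .
\]
Take the Fourier transform in $(x_1,x_2)$. At a frequency of length $\rho>0$, denote the component of $\hat\varphi$ along the frequency by $i\,a(y)$ and the third component by $b(y)$. Put $s_1:=\rho a-b'$ and $s_2:=\rho b-a'$. The transform of the divergence is $-s_1$, and one component of the transform of the curl has modulus $|s_2|$. By Plancherel's theorem, it suffices to show that
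\[
4K_{24}\,\rho\operatorname{Re}\big(a(0)\overline{b(0)}\big)\le\int_0^\infty\big(K_1|s_1|^2+K_2|s_2|^2\big)\,dy .
\]
We have $a(0)+b(0)=\int_0^\infty e^{-\rho y}(s_1+s_2)\,dy$. The Cauchy--Schwarz inequality therefore gives
\[
4\operatorname{Re}\big(a(0)\overline{b(0)}\big)\le|a(0)+b(0)|^2\le\frac1{\rho\kappa_0}\int_0^\infty\big(K_1|s_1|^2+K_2|s_2|^2\big)\,dy ,
\]
which proves \eqref{lin}.

If $K_3\ge K_2$, then $W(n,\nabla n)$ is at least the integrand of \eqref{lin} with $\varphi=n-c$. Hence $[0,\kappa_0]\subset\mathcal K$. If $K_3<K_2$, put $\kappa_1:=\min\{K_1,K_2\}$ and write
\[
\big(K_1,K_2,K_3,\theta\kappa_0+(1-\theta)\kappa_1\big)=\theta\,(K_1,K_2,K_2,\kappa_0)+(1-\theta)\,(K_1,K_2,0,\kappa_1).
\]
The first set of constants on the right gives a nonnegative integral by \eqref{lin}. The second gives a nonnegative density by \eqref{Er}. Thus $\theta\kappa_0+(1-\theta)\kappa_1\in\mathcal K$. Also $0\in\mathcal K$, since $W\ge0$ in that case.

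\emph{Test fields.} For real functions $a,b$ that decay exponentially together with their derivatives, and for small $\eps>0$, put
\[
U:=\big(a(y)\cos x_1,\,0,\,b(y)\sin x_1\big),\qquad n:=\eps U+\sqrt{1-\eps^2|U|^2}\;e_2 .
\]
Let $\langle\cdot\rangle$ denote the mean over a period in $x_1$ followed by integration over $y>0$, and put $e(\eps):=\langle W(n,\nabla n)\rangle$. Multiply $U$ by a cut-off function with bounded gradient that equals $1$ on $[-R,R]^2\times[0,R]$ and vanishes at distance at least $1$ from this set. The resulting director belongs to $\mathcal N$ and has energy $4R^2e(\eps)+O(R)$. Hence $K_{24}\notin\mathcal K$ whenever $e(\eps)<0$.

Put $s_1:=a-b'$ and $s_2:=b-a'$. Then
\[
\dv n=-\eps s_1\sin x_1,\qquad|\curl n|^2=\eps^2s_2^2\cos^2x_1+|\nabla n_2|^2,\qquad|n\times\curl n|=|(\nabla n)n| .
\]
Using $(n\cdot\curl n)^2=|\curl n|^2-|n\times\curl n|^2$, we find
\begin{equation}\label{exp}
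\begin{aligned}
e(\eps)={}&\eps^2\Big(\frac12\int_0^\infty(K_1s_1^2+K_2s_2^2)\,dy-2K_{24}\,a(0)b(0)\Big)\\
&+\eps^4\big(K_3A_2-K_2(A_2-A_1)\big)+O(\eps^6),
\end{aligned}
\end{equation}
where $A_1:=\big\langle|\nabla(|U|^2/2)|^2\big\rangle$ and $A_2:=\big\langle|(U\cdot\nabla)U|^2\big\rangle$.

For $a=-b=e^{-y}$, the coefficient of $\eps^2$ is $2K_{24}$. So $\mathcal K\subset[0,\infty)$. Next take
\[
a=(1+\tau y)e^{-y},\qquad b=(1-\tau y)e^{-y},\qquad\tau:=\frac{2(K_2-K_1)}{K_1+K_2}.
\]
Then $s_1=(2+\tau)e^{-y}$ and $s_2=(2-\tau)e^{-y}$, and the coefficient of $\eps^2$ is $2(\kappa_0-K_{24})$. So $\mathcal K\subset[0,\kappa_0]$. This proves that $\mathc K=[0,\kappa^*]$ with the bounds in (c).

\emph{The quartic term.} We have
\[
(U\cdot\nabla)U=\nabla(|U|^2/2)+s_2\cos x_1\,(-U_3,0,U_1).
\]
For the last choice of $a$ and $b$, averaging in $x_1$ gives
\begin{align*}
8(A_2-A_1)&=\int_0^\infty s_2\big(s_2(3a^2+b^2)+2b(a^2-b^2)+6a^2a'+2abb'\big)\,dy\\
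&=(2-\tau)\int_0^\infty e^{-4y}\big(\tau^2(8y-16y^2)+\tau^3(4y^2-8y^3)\big)\,dy=-\frac{(2-\tau)\tau^3}{16}.
\end{align*}
If $K_2<K_1$, then $\tau<0$ and $A_2>A_1$. Suppose that $K_3<K_2(A_2-A_1)/A_2$, where the right-hand side does not depend on $K_3$. For $K_{24}=\kappa_0$ and small $\eps$, \eqref{exp} then gives $e(\eps)<0$. Hence $\kappa_0\notin\mathcal K$, which proves (d). \qed

\begin{rem}
Part (d) is a nonlinear effect. Fix $n_0\in S^2$ and $0\le K_{24}\le\kappa_0$, and let $\varphi$ take values orthogonal to $n_0$. Then $\int_HW(n_0,\nabla\varphi)\,dx\ge0$ for every $K_3\ge0$. To see this, drop the bend term and apply the two-dimensional version of \eqref{lin}, which has the same proof, in each plane orthogonal to $n_0$. Thus freezing the director gives the wrong threshold in the situation of (d).
\end{rem}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 86 (1984), 125--145.
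\bibitem{BaKK} M.~Ba\'{\i}a, S.~Kr\"omer and M.~Kru\v{z}\'{\i}k. Generalized $W^{1,1}$-Young measures and relaxation of problems with linear growth. arXiv:1611.04160.
\bibitem{BM} J.~M.~Ball and J.~E.~Marsden. Quasiconvexity at the boundary, positivity of the second variation and elastic stability. \emph{Arch. Ration. Mech. Anal.} 86 (1984), 251--277.
\bibitem{BP} G.~Barbero and V.~M.~Pergamenshchik. Intermediate periodic ``saddle-splay'' nematic phase in the vicinity of a nematic--smectic-A transition. \emph{Phys. Rev. E} 66 (2002), 051706.
\bibitem{BKK} B.~Bene\v{s}ov\'a, S.~Kr\"omer and M.~Kru\v{z}\'{\i}k. Boundary effects and weak$^*$ lower semicontinuity for signed integral functionals on BV. arXiv:1405.0449.
\bibitem{Da} B.~Dacorogna. \emph{Direct Methods in the Calculus of Variations}, 2nd ed. Springer, 2008.
\bibitem{Er} J.~L.~Ericksen. Inequalities in liquid crystal theory. \emph{Phys. Fluids} 9 (1966), 1205--1207.
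\bibitem{FM} I.~Fonseca and S.~M\"uller. Relaxation of quasiconvex functionals in $BV(\Omega,\RR^p)$ for integrands $f(x,u,\nabla u)$. \emph{Arch. Ration. Mech. Anal.} 123 (1993), 1--49.
\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29 (1998), 736--756.
\bibitem{HKL1} R.~Hardt, D.~Kinderlehrer and F.-H.~Lin. Existence and partial regularity of static liquid crystal configurations. \emph{Comm. Math. Phys.} 105 (1986), 547--570.
\bibitem{HKL2} R.~Hardt, D.~Kinderlehrer and F.-H.~Lin. Stable defects of minimizers of constrained variational principles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 297--322.
\bibitem{KKK} A.~Ka{\l}amajska, S.~Kr\"omer and M.~Kru\v{z}\'{\i}k. Weak lower semicontinuity by means of anisotropic parametrized measures. In \emph{Trends in Applications of Mathematics to Mechanics}, Springer INdAM Series 27, 2018.
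\bibitem{KP} D.~Kinderlehrer and P.~Pedregal. Gradient Young measures generated by sequences in Sobolev spaces. \emph{J. Geom. Anal.} 4 (1994), 59--90.
\bibitem{Ki} A.~D.~Kiselev. Saddle-splay-term-induced orientational instability in nematic-liquid-crystal cells and director fluctuations at substrates. \emph{Phys. Rev. E} 69 (2004), 041701.
\bibitem{KKKP} J.~Kr\"amer, S.~Kr\"omer, M.~Kru\v{z}\'{\i}k and G.~Path\'o. $\mathcal A$-quasiconvexity at the boundary and weak lower semicontinuity of integral functionals. arXiv:1401.6358.
\bibitem{Kri} J.~Kristensen. Finite functionals and Young measures generated by gradients of Sobolev functions. Mat-report 1994-34, Technical University of Denmark, 1994.
\bibitem{Kr} S.~Kr\"omer. On the role of lower bounds in characterizations of weak lower semicontinuity of multiple integrals. \emph{Adv. Calc. Var.} 3 (2010), 387--408.
\bibitem{KK} S.~Kr\"omer and M.~Kru\v{z}\'{\i}k. Oscillations and concentrations in sequences of gradients up to the boundary. \emph{J. Convex Anal.} 20 (2013), 723--752.
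\bibitem{LS} C.~Long and J.~V.~Selinger. Violation of Ericksen inequalities in lyotropic chromonic liquid crystals. \emph{J. Elasticity} 153 (2023).
\bibitem{Ma} P.~Marcellini. Approximation of quasiconvex functions, and lower semicontinuity of multiple integrals. \emph{Manuscripta Math.} 51 (1985), 1--28.
\bibitem{Me} N.~G.~Meyers. Quasi-convexity and lower semi-continuity of multiple variational integrals of any order. \emph{Trans. Amer. Math. Soc.} 119 (1965), 125--149.
\bibitem{Mo} C.~B.~Morrey. Quasi-convexity and the lower semicontinuity of multiple integrals. \emph{Pacific J. Math.} 2 (1952), 25--53.
\bibitem{PV} S.~Paparini and E.~G.~Virga. Stability against the odds: the case of chromonic liquid crystals. \emph{J. Nonlinear Sci.} 32 (2022).
\bibitem{RS} F.~Rindler and G.~Shaw. Liftings, Young measures, and lower semicontinuity. \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1227--1328.
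\bibitem{St} K.~Steffen. Isoperimetric inequalities and the problem of Plateau. \emph{Math. Ann.} 222 (1976), 97--144.
\bibitem{We} H.~C.~Wente. An existence theorem for surfaces of constant mean curvature. \emph{J. Math. Anal. Appl.} 26 (1969), 318--344.
\end{thebibliography}
\end{document}
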